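\documentclass[a4paper]{article}
\usepackage[british]{babel}
\usepackage[a4paper, total={5.5in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{algorithm}{Algorithm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\I}{\mathds{1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
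\newcommand{\cT}{\mathcal{T}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1.}}

\title{\bf Computing Reidemeister spectra without a finite normaliser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm that decides whether an arbitrary crystallographic group has the $R_\infty$-property, and a second one that decides whether its Reidemeister spectrum is finite and, if so, lists it. Both extend to virtually polycyclic groups. Membership of an infinite spectrum is shown to be decidable for crystallographic groups that have dimension at most $4$ or whose holonomy group has virtually solvable normaliser. In contrast, we construct a finitely generated, torsion-free, $2$-step nilpotent group whose Reidemeister spectrum is not recursive.
\end{abstract}

\section{Introduction}

This paper asks how much of the Reidemeister spectrum of a group can be found by an algorithm. The Reidemeister number of an automorphism counts its twisted conjugacy classes, which in topology correspond to fixed point classes \cite{jiang}. The spectrum consists of the Reidemeister numbers of all automorphisms, and the group has the $R_\infty$-property if none of them is finite.

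Dekimpe and Penninckx \cite{dp} determined the crystallographic groups with the $R_\infty$-property up to dimension $3$. Dekimpe, Kaiser and Tertooy \cite{dkt} gave algorithms that decide this property and compute the spectrum, provided the holonomy group has finite normaliser in $\GL_n(\ZZ)$. For infinite normalisers they argued group by group, settling the $R_\infty$-property up to dimension $4$ and the spectrum up to dimension $3$; their table of spectra in dimension $4$ is incomplete. Tertooy \cite{t19} treated almost-crystallographic groups of low dimension. For a single automorphism of a virtually polycyclic group there are algorithms \cite{dt} and a general formula \cite{t26}, but these do not say how to range over an infinite outer automorphism group.

We prove the following.
\begin{enumerate}
\item The $R_\infty$-property is decidable for all crystallographic groups (Theorem~\ref{thm:Rinf}). So is finiteness of the spectrum, and every finite spectrum can be computed (Theorem~\ref{thm:finite}). The same holds for all virtually polycyclic groups, given generators of the automorphism group. A finite normaliser forces a finite spectrum, so this contains both decidability results of \cite{dkt}.
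\item One can decide whether a given integer belongs to the spectrum of a crystallographic group if the normaliser is virtually solvable or the dimension is at most $4$ (Theorem~\ref{thm:member}).
\item For virtually polycyclic groups, infinite spectra cannot be computed in general: there is a single finitely generated, torsion-free, $2$-step nilpotent group whose spectrum is not recursive (Theorem~\ref{thm:undec}).
\end{enumerate}

Sections 2 and 3 collect what we need about Reidemeister numbers and about the groups involved. Section 4 deals with the $R_\infty$-property and section 5 with spectra. The nilpotent example occupies section 6, and section 7 records what remains open.

\section{Reidemeister numbers and spectrum}

\begin{definition}
Let $\varphi\in\Aut(G)$. The orbits of the action $h\cdot x=hx\varphi(h)^{-1}$ of $G$ on itself are the \emph{Reidemeister classes} of $\varphi$, and their number is $R(\varphi)\in\NN\cup\{\infty\}$. We put $\Spec_R(G)=\{R(\varphi)\mid\varphi\in\Aut(G)\}$, and say that $G$ has the \emph{$R_\infty$-property} if $\Spec_R(G)=\{\infty\}$.
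\end{definition}

Here $\NN=\{1,2,\dots\}$. We write $\iota_g$ for conjugation by $g$, and set $|x|_\infty=|x|$ for $x\ne0$ and $|0|_\infty=\infty$. The first lemma below is standard.

\begin{lemma}\label{lem:add}
Let $N$ be a normal subgroup of $G$ with $\varphi(N)=N$, and let $\bar\varphi$ be the induced automorphism of $G/N$.
\begin{enumerate}
\item $R(\varphi)\ge R(\bar\varphi)$.
\item Under the twisted action, $N$ has $R(\iota_g\varphi|_N)$ orbits on the coset $Ng$.
\item If $G/N$ is abelian and $\bar\varphi$ fixes only the identity, then $R(\varphi)=\sum_g R(\iota_g\varphi|_N)$, where the cosets $Ng$ represent the Reidemeister classes of $\bar\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Classes map onto classes, which gives (1). Part (2) follows from $h(xg)\varphi(h)^{-1}=hx\,(\iota_g\varphi)(h)^{-1}g$. In (3), the stabiliser of the coset $Ng$ is $N$, so (2) applies.
\end{proof}

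\begin{lemma}[see {\cite[Theorem 2.6]{rom}}]\label{lem:prod}
Let $N$ be a finitely generated nilpotent group with a $\varphi$-invariant central series whose factors are free abelian, and let $\varphi_i$ be the maps induced on the factors. Then $R(\varphi)=\prod_i|\det(\I-\varphi_i)|_\infty$.
\end{lemma}

\section{Crystallographic and virtually polycyclic groups}

We use the conventions of \cite{dkt}. A crystallographic group $\Gamma$ of dimension $n$ is a subgroup of $\RR^n\rtimes\GL_n(\ZZ)$ with translation subgroup $\ZZ^n$ and finite group of linear parts $F$, the holonomy group. The normaliser of $F$ in $\GL_n(\ZZ)$ is denoted by $N_F$. By Bieberbach's theorem, each automorphism of $\Gamma$ is the conjugation $\xi_{(d,D)}$ by an affine map $(d,D)$ with $D\in N_F$.

\begin{lemma}\label{lem:gens}
A finite generating set of $\Aut(\Gamma)$ can be computed.
\end{lemma}
\begin{proof}
Generators of $N_F$ can be computed, whether or not it is finite \cite{opg}. The linear parts of automorphisms form the stabiliser in $N_F$ of the class of $\Gamma$ in the finite group $H^2(F,\ZZ^n)$. Take Schreier generators of this stabiliser and lift them by \cite[Algorithm 1]{dkt}. The automorphisms with linear part $\I$ are generated by conjugation with a basis of $\ZZ^n$ together with the explicit finite set of \cite[Theorem 5.2]{dkt}.
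\end{proof}

A virtually polycyclic group $G$ will always be given by a finite presentation and a finite generating set of $\Aut(G)$. Such a set exists (see \cite[Chapter 8]{segbook}, and \cite{bcrs,seg} for the algorithmic theory), and by Lemma~\ref{lem:gens} it is no extra information for crystallographic groups. In $G$ one can decide membership of finitely generated subgroups and compute their indices and presentations \cite{bcrs}.

Let $\Phi$ be a group with $\Inn(G)\le\Phi\le\Aut(G)$, given by finitely many generators. Except in one induction, we will take $\Phi=\Aut(G)$.

\begin{definition}
A series $G\ge G_1\ge G_2\ge\dots\ge G_{c+1}=1$ of $\Phi$-invariant subgroups is \emph{admissible} if $F=G/G_1$ is finite, the factors $G_i/G_{i+1}$ are free abelian, and on each of these factors conjugation by $G_2$ is trivial and conjugation by $G_1$ is trivial modulo $3$.
\end{definition}

Admissible series exist. Indeed, $G$ is virtually torsion-free and virtually nilpotent-by-abelian \cite{segbook}. So for suitable $m$ the finite index subgroup $G^m$ generated by the $m$-th powers is torsion-free, and is free abelian modulo its intersection $G_2$ with the Fitting subgroup of $G$. Continue with the upper central series of $G_2$, and let $G_1$ consist of the elements of $G^m$ that act trivially modulo $3$ on its factors. Admissibility can be tested, so a search will find such a series.

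Fix one, and let $\rho\colon\Phi\to\GL_n(\ZZ)$ be the action on $\bigoplus_iG_i/G_{i+1}\cong\ZZ^n$. For a transversal $T$ of $G_1$ in $G$, put
\[
A_t=\rho(\iota_t),\qquad S(\varphi)=\sum_{t\in T}|\det(\I-A_t\rho(\varphi))|_\infty .
\]
For a crystallographic group we take $\Gamma\ge\ZZ^n\ge1$. Then $\rho(\xi_{(d,D)})=D$, and the $A_t$ are the holonomy matrices.

The reason for working modulo $3$ is the classical fact that this congruence subgroup is neat.

\begin{lemma}\label{lem:neat}
A subgroup of $\GL_n(\ZZ)$ that is trivial modulo $3$ has connected, hence irreducible, Zariski closure.
\end{lemma}
\begin{proof}
The eigenvalues of an element $u$ are algebraic units congruent to $1$ modulo $3$. The only root of unity with this property is $1$, so they generate a torsion-free group. Therefore the closure of $\langle u\rangle$ is connected, and every $u$ lies in the identity component.
\end{proof}

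The next result is known in essence: see \cite{dv} and \cite[Section 2]{t26}, and \cite{dp} for the finiteness criterion in the crystallographic case. We include a proof adapted to our series.

\begin{proposition}\label{prop:S}
For all $\varphi\in\Phi$ we have $S(\varphi)/|F|\le R(\varphi)\le S(\varphi)$.
\end{proposition}
\begin{proof}
We first show that $R(\varphi|_{G_1})=|\det(\I-\rho(\varphi))|_\infty$. Both sides are infinite if $\varphi$ has eigenvalue $1$ on $G_1/G_2$, so assume it does not. By Lemmas~\ref{lem:add}(3) and~\ref{lem:prod}, it suffices to show that $\det(\I-\rho(\iota_g\varphi))$ is independent of $g\in G_1$. There are $m\in\NN$ and $h\in G_1$ with $g^m\in h\varphi(h)^{-1}G_2$. For all $j\in\ZZ$ we then have
\[
\rho(\iota_g)^{mj}\rho(\varphi)=\rho(\iota_h^j\,\varphi\,\iota_h^{-j}).
\]
Thus $A\mapsto\det(\I-A\rho(\varphi))$ is constant on $\langle\rho(\iota_g)^m\rangle$. By Lemma~\ref{lem:neat} this group is Zariski dense in $\langle\rho(\iota_g)\rangle$, which proves the claim.

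By Lemma~\ref{lem:add}(2), $S(\varphi)$ is now the number of $G_1$-orbits on $G$. Each Reidemeister class is a union of at most $|F|$ of these.
\end{proof}

Since any $x\in G$ belongs to some transversal, it follows that
\begin{equation}\label{eq:bound}
R(\varphi)\le k\implies 1\le|\det(\I-\rho(\iota_x\varphi))|\le k|F|\quad\text{for all }x\in G.
\end{equation}

\section{Deciding the \texorpdfstring{$R_\infty$}{R-infinity}-property}

Let $\Phi=\Aut(G)$, and let $\Phi_3$ be the finite index subgroup on which $\rho$ is trivial modulo $3$. To a coset $\varphi\Phi_3$ we attach the functions
\[
p_t\colon\Phi_3\to\ZZ\colon u\mapsto\det(\I-A_t\rho(\varphi u))\qquad(t\in T).
\]

\begin{definition}
The coset is \emph{singular} if some $p_t$ vanishes identically, \emph{bounded} if every $p_t$ is a non-zero constant, and \emph{unbounded} otherwise.
\end{definition}

\begin{proposition}\label{prop:types}
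On a singular coset $R$ is infinite. On a bounded coset $\varphi\Phi_3$ it is at most $S(\varphi)<\infty$. On an unbounded coset it takes arbitrarily large finite values.
\end{proposition}
\begin{proof}
The first two statements follow from Proposition~\ref{prop:S}. For an unbounded coset, choose $s$ with $p_s$ non-constant, and let $B\in\NN$. Then
\[
\prod_{t\in T}p_t\cdot\prod_{c=-B}^{B}(p_s-c)
\]
is a product of non-zero regular functions on the irreducible Zariski closure of $\rho(\Phi_3)$. So it is non-zero at some $u\in\Phi_3$. For this $u$ we have $B<S(\varphi u)<\infty$, and hence $B/|F|<R(\varphi u)<\infty$.
\end{proof}

To recognise the type of a coset we linearise. Let $\hat\rho(u)$ be the action of $\rho(u)$ on the exterior algebra of $\QQ^n$. It lies in $\bigoplus_{i=0}^n\End(\bigwedge^i\QQ^n)$, a space of dimension $\binom{2n}{n}$.

\begin{algorithm}\label{alg:1}
The input is a crystallographic or virtually polycyclic group $G$.
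\step{Step 1} Find an admissible series, representatives of the cosets of $\Phi_3$, and a finite generating set of $\Phi_3$ closed under inversion.
\step{Step 2} Start with $\mathcal U=\{1\}$. As long as there are a generator $v$ and an element $u\in\mathcal U$ such that $\hat\rho(vu)$ lies outside the span of $\hat\rho(\mathcal U)$, add $vu$ to $\mathcal U$.
\step{Step 3} Determine the type of each coset, testing the functions $p_t$ on $\mathcal U$ only. Report that $G$ has the $R_\infty$-property exactly when all cosets are singular.
\step{Stop}
\end{algorithm}

\begin{theorem}\label{thm:Rinf}
Algorithm~\ref{alg:1} decides the $R_\infty$-property for all crystallographic groups, and more generally for all virtually polycyclic groups.
\end{theorem}
\begin{proof}
Step 2 ends with $|\mathcal U|\le\binom{2n}{n}$. The span of $\hat\rho(\mathcal U)$ then contains the identity and is stable under the generators, so it contains $\hat\rho(\Phi_3)$. Because $\det(\I-M)=\sum_i(-1)^i\tr\bigwedge^iM$, each $p_t(u)$ is a linear function of $\hat\rho(u)$. So are the constant functions, thanks to the summand $i=0$. Hence $p_t$ equals a constant $c$ on $\Phi_3$ if and only if it does so on $\mathcal U$. Step 3 therefore finds the correct types, and Proposition~\ref{prop:types} concludes the proof.
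\end{proof}

\section{Computing Reidemeister spectra}

\subsection{Groups with finite spectrum}

For one automorphism with finite Reidemeister number, the classes are visible in a finite quotient; compare \cite{ft}. We need a single quotient that works for infinitely many automorphisms.

\begin{lemma}\label{lem:quot}
Given $k\in\NN$, one can compute a $\Phi$-invariant subgroup $K$ of finite index in $G$ such that every $\varphi\in\Phi$ with $R(\varphi)\le k$ has the same Reidemeister number on $G/K$ as on $G$.
\end{lemma}
\begin{proof}
If $G$ is finite, take $K=1$. Otherwise let $L$ be the last non-trivial term of an admissible series, which is free abelian, and put $m=(k|F|)!$. Suppose $R(\varphi)\le k$ and $x\in G$. By \eqref{eq:bound}, the subgroup $(\I-\iota_x\varphi)L$ has index at most $k|F|$ in $L$, so it contains $mL$. As $ax\varphi(a)^{-1}=a\,(\iota_x\varphi)(a)^{-1}x$, the class of $x$ contains the coset $(mL)x$. So passing to $G/mL$ preserves $R(\varphi)$. This quotient has smaller Hirsch length, and we repeat the construction for it and the image of $\Phi$.
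\end{proof}

\begin{algorithm}\label{alg:2}
The input is a crystallographic or virtually polycyclic group $G$.
\step{Step 1} Run Algorithm~\ref{alg:1}. If some coset is unbounded, report that the spectrum is infinite. If all cosets are singular, return $\{\infty\}$. In either case go to \textbf{Stop}.
\step{Step 2} Let $k$ be the largest value of $S$ on the bounded cosets, and compute $K$ by Lemma~\ref{lem:quot}.
\step{Step 3} From the generators, list the image of $\Aut(G)$ in the finite group $\GL_n(\ZZ/3\ZZ)\times\Aut(G/K)$. For each pair whose first entry describes a bounded coset, count the Reidemeister classes of the second entry.
\step{Step 4} Return these numbers, together with $\infty$ if there is a singular coset.
\step{Stop}
\end{algorithm}

Proposition~\ref{prop:types} and Lemma~\ref{lem:quot} show that the output is correct.

\begin{theorem}\label{thm:finite}
For every crystallographic group, and more generally for every virtually polycyclic group, Algorithm~\ref{alg:2} decides whether the Reidemeister spectrum is finite and computes it if it is.
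\end{theorem}

\subsection{Crystallographic groups with infinite spectrum}

An infinite spectrum cannot be listed, so we ask for a membership test.

\begin{theorem}\label{thm:member}
Let $\Gamma$ be a crystallographic group that has dimension at most $4$, or for which $N_F$ is virtually solvable. Given $\Gamma$ and $k\in\NN$, one can decide whether $k\in\Spec_R(\Gamma)$.
\end{theorem}

We first show that, in any dimension, a bound on the eigenvalues is enough.

\begin{proposition}\label{prop:radius}
Given a crystallographic group $\Gamma$ and $k,C\in\NN$, one can decide whether there is an automorphism $\varphi=\xi_{(d,D)}$ with $R(\varphi)=k$ such that all eigenvalues of $D$ have modulus at most $C$.
\end{proposition}
\begin{proof}
In this proof, ``bounded'' means bounded by a number computable from $n$, $|F|$, $k$ and $C$. Move the origin so that all translation parts in $\Gamma$ lie in $|F|^{-1}\ZZ^n$. Suppose $\varphi$ exists. Let $H=\langle F,D\rangle$, and choose $r\in\NN$ such that $D^r$ is central in $H$. Choose a flag of $H$-invariant direct summands of $\ZZ^n$ with rationally irreducible factors.

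Let $L$ be one of the factors. By Schur's lemma $D^r$ is semisimple on $L\otimes\CC$. On each of its eigenspaces, $D$ is a scalar of modulus at most $C$ times a map of finite order that normalises the action of $F$. Hence $L\otimes\RR$ has a Euclidean norm for which $F$ acts isometrically and $\|D\|\le C$. Scale it so that a shortest non-zero $v\in L$ has length $1$. The vectors $AD^jv$ with $A\in F$ and $0\le j<n$ span $L\otimes\QQ$ and have length at most $C^n$. So $L$ has a basis of vectors of length at most $nC^n$, while Minkowski's theorem bounds its covolume from below. By Cramer's rule, $F$ and $D$ have bounded matrices in this basis.

After a change of basis of $\ZZ^n$, every $M\in H$ is therefore block upper triangular, and its block diagonal part $\bar M$ is bounded for $M\in F\cup\{D\}$. The matrix $U=|F|^{-1}\sum_{A\in F}A\bar A^{-1}$ is block unitriangular and satisfies $A=U\bar AU^{-1}$ for $A\in F$. Choose an integral block unitriangular $P$ such that the entries of $PU$ lie in $[0,1]$. Conjugating by $P$ and replacing $U$ by $PU$, we may assume that $U$ and $F$ are bounded.

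Put $\theta(A)=DAD^{-1}$, and let $\mathfrak n$ be the lattice of integral, strictly block upper triangular matrices $E$ with $EA=\theta(A)E$ for all $A\in F$. The possibilities for $F$, $\theta$ and the block sizes can be listed, so $\mathfrak n$ has a bounded basis. Let $m=(k|F|)!$. Since $D-U\bar DU^{-1}\in\mathfrak n\otimes\QQ$, there is an $E\in\mathfrak n$ such that $D'=D-m|F|E$ is bounded. Now $D'\in\GL_n(\ZZ)$ and
\[
\xi_{(d,D')}(a,A)=\bigl(D'a+(\I-\theta(A))d,\ \theta(A)\bigr).
\]
So $\varphi'=\xi_{(d,D')}$ is an automorphism that agrees with $\varphi$ on $\Gamma/m\ZZ^n$. Moreover $\det(\I-AD')=\det(\I-AD)$ for all $A\in F$. As in Lemma~\ref{lem:quot}, both Reidemeister numbers can be read off from this quotient, so $R(\varphi')=k$.

It remains to list the finitely many pairs $(\Gamma',D')$ in which $D'$ and the holonomy matrices of $\Gamma'$ are bounded and the translation parts lie in $|F|^{-1}\ZZ^n$. We keep those with $\Gamma'\cong\Gamma$, which is decidable \cite{seg}. For each of them, the finitely many Reidemeister numbers of automorphisms with linear part $D'$ are computed in \cite[Section 5.1]{dkt}. We check whether $k$ occurs for some $D'$ with eigenvalues of modulus at most $C$.
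\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:member}]
Suppose that $R(\xi_{(d,D)})=k$, and put $B=k|F|$. By \eqref{eq:bound} we have $1\le|\det(\I-AD)|\le B$ for all $A\in F$. By Proposition~\ref{prop:radius}, it suffices to bound an arbitrary eigenvalue $\lambda$ of $D$ effectively.

First let $N_F$ be virtually solvable. By Lemma~\ref{lem:neat} and the Lie--Kolchin theorem, $\rho(\Phi_3)$ is triangularisable. With $r=[\Phi:\Phi_3]$, the number $\lambda^r$ is thus a product of eigenvalues of the generators of $\rho(\Phi_3)$. So $\lambda$ lies in the number field generated by all $r$-th roots of these eigenvalues and of $1$, which does not depend on $D$. In this field $\lambda$ is a unit and $1-\lambda$ divides $B!$. For a given number field and finite set of primes $\Sigma$, the equation $x+y=1$ has finitely many solutions in $\Sigma$-units, and they can be computed \cite[Chapter 4]{eg}. This bounds $\lambda$.

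Now let $2\le n\le4$. If $F\subseteq\{\pm\I\}$, the spectrum is given explicitly in \cite[Propositions 5.6 and 5.7]{dkt}, so assume otherwise. We may also assume $|\lambda|\ne1$. The minimal polynomial $f$ of $\lambda$ has $f(0)=\pm1$ and $|f(1)|\le B$, which bounds $f$ if $\deg f\le2$. We are also done if
\begin{equation}\label{eq:pairs}
\text{the roots of $f$ have moduli } s,s,s^{-1},s^{-1},
\end{equation}
because then $(s-1)^4/s^2\le|f(1)|$. Let $\deg f\ge3$, so that $D$ has distinct eigenvalues. Let $V$ be the composition factor of the $\langle F,D\rangle$-module $\CC^n$ on which $\lambda$ occurs.

Suppose $\dim V\ge2$. A central power $D^r$ is scalar on $V$, so $f$ has a second root with the same $r$-th power as $\lambda$. The fibres of $x\mapsto x^r$ on the roots of $f$ have equal size, and there is more than one because $|\lambda|\neq1$. Hence \eqref{eq:pairs} holds.

Suppose $\dim V=1$, with $F$ acting through a character $\chi$. The Galois conjugates of $V$ are again composition factors and $\lambda$ is a simple eigenvalue, so $\chi$ takes values in $\QQ(\lambda)$. If $\chi$ is not real, this field is totally imaginary and \eqref{eq:pairs} holds. If $\chi$ is real, $F$ acts through $\chi$ on all conjugates of $V$. As $F\not\subseteq\{\pm\I\}$, this forces $\deg f=3$ and $n=4$. Then $\chi\ne1$: otherwise $F$ would act by a non-trivial sign on the fourth factor, and some $AD$ would have eigenvalue $1$. So $-\lambda$ is an eigenvalue of some $AD$, and $|f(-1)|\le B$. A monic cubic is determined by its values at $0$ and $\pm1$, so $f$ is bounded.
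\end{proof}

\section{A spectrum that cannot be computed}

\begin{theorem}\label{thm:undec}
Let $\Pi$ be a recursively enumerable set of primes. There exist a finitely generated, torsion-free, $2$-step nilpotent group $N$ and $c,e\in\NN$ such that for every prime $p$,
\[
p\in\Pi\iff cp^e\in\Spec_R(N).
\]
In particular, there is such a group whose Reidemeister spectrum is not recursive.
\end{theorem}

Hilbert's tenth problem has long been applied to equations in nilpotent groups \cite{rom77}. Here, however, the only equation available prescribes a product of determinants of the form $\det(\I-M)$. The proof has two parts. We show that prescribing such determinants separately suffices to encode arithmetic, and then we build a group in which their product determines each of them.

\subsection{Arithmetic from determinants}

Let $V_1,\dots,V_r$ be copies of $\ZZ^2$ or $\ZZ^4$ with the standard symplectic form, and let $g=(g_1,\dots,g_r)$ range over $\prod_i\Sp(V_i)$. A \emph{triple determinant} is a function
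\[
P(g)=\det(\I-g_a\otimes g_b\otimes g_c),
\]
where the indices need not be distinct. A \emph{system} is a finite list of equations $|P_j(g)|=c_j$, with $P_j$ triple determinants and $c_j\in\NN$.

\begin{definition}
A subset of $\ZZ^s$ is \emph{definable} if it consists of the tuples $(\tr g_1,\dots,\tr g_s)$ obtained from the solutions of a system in which $V_1,\dots,V_s$ have rank $2$.
\end{definition}

The equations depend only on characteristic polynomials, so definable relations are closed under conjunction and existential quantification.

The characteristic polynomial of $g\in\Sp_{2d}(\ZZ)$ is $x^dq_g(x+x^{-1})$ for a monic $q_g\in\ZZ[X]$ of degree $d$. For $d\le2$ every monic $q$ occurs. Indeed, let $C$ be its companion matrix and $g=\left(\begin{smallmatrix}C&-\I\\ \I&0\end{smallmatrix}\right)$. Then $q_g=q$, and $g$ preserves the unimodular alternating form $\left(\begin{smallmatrix}0&H\\-H&0\end{smallmatrix}\right)$ whenever $H$ is unimodular and both $H$ and $HC$ are symmetric. For $d=1$ take $H=1$, and for $C=\left(\begin{smallmatrix}0&-b\\1&a\end{smallmatrix}\right)$ take $H=\left(\begin{smallmatrix}0&1\\1&a\end{smallmatrix}\right)$.

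Pairing each eigenvalue with its inverse gives
\begin{equation}\label{eq:res}
\det(\I-g\otimes h)=\Res(q_g,q_h)^2 .
\end{equation}
In the same way, three elements of $\Sp_2(\ZZ)$ with traces $x,y,z$ have triple determinant $M(x,y,z)^2$, where
\[
M(x,y,z)=x^2+y^2+z^2-xyz-4
\]
is the classical Fricke polynomial.

\begin{lemma}\label{lem:const}
The constants $1$ and $2$ are definable. In a definition one may use unknown monic integer polynomials of degree $1$ or $2$, and conditions $|\Res(q,q')|=c$ with $c\in\NN$.
\end{lemma}
\begin{proof}
The number $|M(t,t,t)|=(t-2)^2|t+1|$ equals $2$ exactly when $t=1$, and $20$ exactly when $t=4$. Next, $M(t,1,4)=(t-2)^2+9$ equals $9$ exactly when $t=2$. If $g_c\in\Sp_2(\ZZ)$ has trace $2$, then \eqref{eq:res} gives $\det(\I-g_a\otimes g_b\otimes g_c)=\Res(q_{g_a},q_{g_b})^4$.
\end{proof}

In particular we may use the conditions $|a-b|=c$ and $|q(a)|=c$, for integer unknowns $a,b$ and a monic quadratic unknown $q$.

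\begin{lemma}\label{lem:mid}
The relation $a+d=2b$ is definable.
\end{lemma}
\begin{proof}
Let $\Theta(a,b,d)$ state that there are monic quadratics $q,q'$ with
\[
|q(a)|=|q(b)|=1,\qquad|q'(a)|=|q'(d)|=2,\qquad|\Res(q,q')|=1.
\]
This relation is invariant under translation, so to analyse it we take $a=0$. For $q=X(X-u)+c$ and $q'=X(X-v)+c'$ we have
\[
\Res(q,q')=(u-v)(c'u-cv)+(c'-c)^2 .
\]
If $d=2b$, then $(u,v,c,c')=(b,d,1,2)$ shows that $\Theta$ holds. Conversely, suppose that $\Theta$ holds and that $0,b,d$ have pairwise distances greater than $10$. Here $c=\pm1$ and $c'=\pm2$. From $|b(b-u)|\le2$ and $|d(d-v)|\le4$ we get $u=b$ and $v=d$. Then $|(b-d)(c'b-cd)|\le10$, so $c'b=cd$. It follows that $(c'-c)^2=1$, whence $c'=2c$ and $d=2b$.

Thus $a+d=2b$ implies $\Theta(a,b,d)$, and the converse holds unless two of the arguments are within distance $10$. To remove these exceptions, we require that for each $k=1,\dots,260$ there exist $a_k,b_k$ with
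\[
|a_k-a|=2k,\qquad|b_k-b|=k,\qquad\Theta(a_k,b_k,d).
\]
If $a+d=2b$, take $a_k=a+2k$ and $b_k=b+k$. Conversely, for some signs $\varepsilon,\varepsilon'$ there are at least $65$ values of $k$ with $a_k=a+2\varepsilon k$ and $b_k=b+\varepsilon'k$. On these, each of $a_k-b_k$, $a_k-d$ and $b_k-d$ is an injective function of $k$, so at most $3\cdot21=63$ values are exceptional. Hence $a+d-2b+2(\varepsilon-\varepsilon')k=0$ for two values of $k$, and $a+d=2b$.
\end{proof}

\begin{proposition}\label{prop:def}
Every recursively enumerable subset of $\ZZ$ is definable.
\end{proposition}
\begin{proof}
Lemmas~\ref{lem:const} and~\ref{lem:mid} define the constant $0$, then doubling, and then addition, as $x+y$ is the midpoint of $2x$ and $2y$. So all linear equations with integer coefficients are definable. Next,
\[
M(x,y,y+1)=(x-2)\bigl(x+2-y(y+1)\bigr)+1 .
\]
The two factors have the same parity, so their product is not $-2$. Therefore $|M(x,y,y+1)|=1$ if and only if this product vanishes. For $k=0,1,2$, put $x_k=w+(2k+1)y+k(k+1)-2$ and impose $|M(x_k,y+k,y+k+1)|=1$. These conditions say that $(x_k-2)(w-y^2)=0$. Since $x_0-2x_1+x_2=2$, the $x_k$ are not all equal to $2$, so the conditions define $w=y^2$.

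Multiplication follows from $2xy=(x+y)^2-x^2-y^2$. Hence every Diophantine set is definable. By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{mat}, every recursively enumerable set of integers is Diophantine.
\end{proof}

\subsection{Construction of the group}

\begin{proposition}\label{prop:real}
Let $P_0,\dots,P_m$ be triple determinants, and let $e_0,\dots,e_m,B\in\NN$ with $B\ge\sum_je_j$. There is a finitely generated, torsion-free, $2$-step nilpotent group $N$ such that
\begin{enumerate}
\item $2\prod_j|P_j(g)|_\infty^{e_j}\in\Spec_R(N)$ for every $g\in\prod_i\Sp(V_i)$;
\item every finite element of $\Spec_R(N)$ equals $2Q^B\prod_j|P_j(g)|^{e_j}$ for some such $g$ and some $Q\in\NN$.
\end{enumerate}
\end{proposition}

The idea of prescribing a linear group through the automorphisms of a nilpotent object goes back to Bryant and Groves \cite{bg}, and that of recovering a ring from a commutator map to Mal'cev \cite{mal}. We use an explicit construction, because we must control the multiplicity of every eigenvalue.

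Let $E=\ZZ\tau\oplus V_1\oplus\dots\oplus V_r$, and let $\cT$ be the tensor algebra of $E$ modulo the tensors of degree at least $4$. Put
\[
\cA=\cT[\delta]/(\delta^{2B}),
\]
where $\delta$ is central of degree $1$. This graded ring is generated in degree $1$, and its additive group is free of finite rank. Let $\omega_i\in V_i\otimes V_i$ be the tensor dual to the symplectic form; its stabiliser in $\GL(V_i)$ is $\Sp(V_i)$. Define subgroups of $\cT$ by
\[
T_i=V_i\quad(1\le i\le r),\qquad T_{r+1}=\ZZ\tau,\qquad T_{r+2}=\ZZ(\tau^2+\omega_1+\dots+\omega_r).
\]
Let $U_j=V_a\otimes V_b\otimes V_c\subseteq\cT$ be the product that occurs in $P_j$. Choose disjoint sets $I_j\subseteq\{0,\dots,B-1\}$ with $|I_j|=e_j$, and put
\[
S_0=\ZZ\oplus\bigoplus_{j=0}^m\bigoplus_{l\in I_j}\delta^{2l}U_j,\qquad
S_i=\bigoplus_{l=0}^{2B-1}\delta^l(\ZZ\oplus T_i)\quad(1\le i\le r+2).
\]
These graded subgroups contain $1$ and together generate the ring $\cA$. None of their rational spans contains another.

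Let $W=W_0\oplus\dots\oplus W_{r+2}$ be free abelian, with $\rk W_0=1$ and $\rk W_i=\rk\cA+i$ for $i\ge1$. Let $b_1,\dots,b_n$ be a basis adapted to this decomposition, and let $W'$ be free abelian of rank greater than $(n+1)\rk\cA$. Set
\[
X=\bigoplus_iS_i\otimes W_i\subseteq\cA\otimes W,\qquad Y=\cA\otimes W',\qquad Z=\cA\otimes W\otimes W'.
\]
We identify $b_i$ with $1\otimes b_i\in X$. Multiplication in $\cA$ gives a bilinear map $(\cA\otimes W)\times Y\to Z$. If we identify $Z$ with $Y^n$, it reads $(\sum_ix_i\otimes b_i)\cdot y=(x_1y,\dots,x_ny)$. Our group is $N=X\times Y\times Z$ with
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+x\cdot y').
\]
It is torsion-free and $2$-step nilpotent. Its commutator map is $x\cdot y'-x'\cdot y$, and its commutator subgroup is $Z$, since the elements $b_i\cdot y$ span $Z$.

Call $(\alpha,w,w')$ \emph{compatible} if $\alpha$ is a graded ring automorphism of $\cA$, $w\in\GL(W)$, $w'\in\GL(W')$ and $(\alpha\otimes w)X=X$. Such a triple acts on $X$, $Y$ and $Z$, and so defines an automorphism of $N$. By Lemma~\ref{lem:prod}, its Reidemeister number is
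\begin{equation}\label{eq:RN}
|\det(\I-(\alpha\otimes w)|_X)|_\infty\;|\det(\I-\alpha\otimes w')|_\infty\;|\det(\I-\alpha\otimes w\otimes w')|_\infty .
\end{equation}

\begin{lemma}\label{lem:compat}
Every automorphism $\varphi$ of $N$ has the same Reidemeister number as some compatible triple.
\end{lemma}
\begin{proof}
Commutation with $(x,y)\in N/Z$ is a homomorphism $N/Z\to Z$. Its rank is at most $\rk X$ if $x=0$, and at least $\rk W'>\rk X$ if $x\ne0$. So $\varphi$ preserves $Y\subseteq N/Z$. It thus induces automorphisms $f_Y$ of $Y$, $f_X$ of $(N/Z)/Y\cong X$ and $f_Z$ of $Z$, with
\begin{equation}\label{eq:iso}
f_Z(x\cdot y)=f_X(x)\cdot f_Y(y).
\end{equation}

Let $\mathcal C$ be the set of $h\in\End_\ZZ(Y)$ for which some $h'\in\End_\ZZ(Z)$ satisfies $h'(x\cdot y)=x\cdot h(y)$ for all $x\in X$ and $y\in Y$. Taking $x=b_i$ shows that $h'$ must act as $h$ on each coordinate of $Y^n$. The condition then says exactly that $h$ commutes with left multiplication by every $S_i$. Hence $\mathcal C=\End_\cA(Y)$. Since $Y$ is a free left $\cA$-module, the centraliser of $\mathcal C$ in $\End_\ZZ(Y)$ is $\cA$.

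By \eqref{eq:iso}, $f_Y$ normalises $\mathcal C$, and hence also its centraliser. So there is a ring automorphism $\sigma$ of $\cA$ with $f_Y(ay)=\sigma(a)f_Y(y)$. For $x=\sum_ix_i\otimes b_i\in X$ we obtain
\[
f_X(x)\cdot f_Y(y)=\sum_if_Z\bigl(b_i\cdot(x_iy)\bigr)=\Bigl(\sum_if_X(b_i)\sigma(x_i)\Bigr)\cdot f_Y(y),
\]
and therefore $f_X(x)=\sum_if_X(b_i)\sigma(x_i)$, where $\cA$ acts on $\cA\otimes W$ from the right.

The positive degree part of $\cA$ is its set of nilpotent elements. So $\sigma$ preserves this ideal and its powers, which form the degree filtration. Let $\alpha$ be the associated graded automorphism. By the formulas above, $f_X$, $f_Y$ and $f_Z$ preserve the degree filtrations, as do their inverses. Let $w$ and $w'$ be the automorphisms induced by $f_X$ and $f_Y$ in degree $0$. The same formulas show that the associated graded maps are $(\alpha\otimes w)|_X$, $\alpha\otimes w'$ and $\alpha\otimes w\otimes w'$. Thus $(\alpha,w,w')$ is compatible, and Lemma~\ref{lem:prod} shows that $R(\varphi)$ equals \eqref{eq:RN}.
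\end{proof}

The next lemma lets us make the unwanted factors of \eqref{eq:RN} equal to $1$.

\begin{lemma}\label{lem:kill}
For $\theta\in\GL_d(\ZZ)$ and $a>d$, there is a $w\in\GL_a(\ZZ)$ with $|\det(\I-\theta\otimes w)|=1$.
\end{lemma}
\begin{proof}
Let $f$ be the characteristic polynomial of $\theta^{-1}$, and let $w$ be the companion matrix of $x^{a-d}f(x)+1$. For each eigenvalue $\lambda$ of $\theta$ we have $\det(\I-\lambda w)=\lambda^a$. The product of these numbers is $(\det\theta)^a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:real}]
(1) Given $g$, let $\alpha$ fix $\tau$ and $\delta$ and act as $-g_i$ on $V_i$. It preserves every $S_i$. Let $w$ be $-1$ on $W_0$. Then
\begin{equation}\label{eq:S0}
\det\bigl(\I-(\alpha\otimes w)|_{S_0\otimes W_0}\bigr)=2\prod_jP_j(g)^{e_j}.
\end{equation}
For $i\ge1$, choose $w|_{W_i}$ by Lemma~\ref{lem:kill} with $\theta=\alpha|_{S_i}$. Then choose $w'$ by the same lemma with $\theta=\alpha\oplus(\alpha\otimes w)$. All other factors of \eqref{eq:RN} now equal $1$.

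(2) By Lemma~\ref{lem:compat}, we may consider a compatible triple for which \eqref{eq:RN} is finite. Extend scalars to $\QQ$ for a moment. For $0\ne v\in W$, put $S(v)=\{a\in\cA\mid a\otimes v\in X\}$. This is the intersection of those $S_i$ for which $v$ has a non-zero component in $W_i$. So $S(v)$ is maximal among these spaces exactly when $v$ lies in a single $W_i$. Since $\alpha S(v)=S(wv)$, the map $w$ permutes the $W_i$. Their dimensions are distinct, so $w$ preserves each $W_i$, and $\alpha$ preserves each $S_i$.

The degree $1$ part of $S_1\cap S_{r+1}$ is $\ZZ\delta$, so $\alpha(\delta)=\eta\delta$ with $\eta=\pm1$. The induced graded automorphism $\beta$ of $\cT=\cA/\delta\cA$ preserves each $T_i$. Thus $\beta(\tau)=\pm\tau$, and $\beta$ acts on $V_i$ by an integral matrix, which we call $-g_i$. As $\beta$ fixes $\tau^2$ and preserves $T_{r+2}$, it fixes every $\omega_i$. Hence $g_i\in\Sp(V_i)$.

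We compute the determinants by filtering with powers of $\delta$. On $\delta^l\cA/\delta^{l+1}\cA\cong\cT$ the map $\alpha$ acts as $\eta^l\beta$. Since $1\in S_0$ and \eqref{eq:RN} is finite, $w$ is $-1$ on $W_0$. Only even powers of $\delta$ occur in $S_0$, so \eqref{eq:S0} holds again. Each of the remaining groups $Y$, $Z$ and $S_i\otimes W_i$ with $i\ge1$ has $2B$ layers, on which the triple acts as $\eta^l\theta$ for a single integral matrix $\theta$. Its contribution is therefore $|\det(\I-\theta)\det(\I-\eta\theta)|^B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
By Proposition~\ref{prop:def}, there is a system $|P_j(g)|=c_j$ $(1\le j\le m)$ on whose solutions $(\tr g_1,\tr g_2,\tr g_3)$ ranges over $\Pi\times\{0\}\times\{2\}$. Let $P_0(g)=\det(\I-g_1\otimes g_2\otimes g_3)$, which equals $(\tr g_1)^4$ on the solutions. For a prime $p$, put $c_0=p^4$. Then $p\in\Pi$ if and only if some $g$ satisfies
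\begin{equation}\label{eq:system}
|P_j(g)|=c_j\qquad(0\le j\le m).
\end{equation}

Write $v_\ell$ for the $\ell$-adic valuation. Choose $h$, independent of $p$, such that $\sum_{j=0}^mv_\ell(c_j)\le h$ for all primes $\ell$. Put
\[
L=(h+1)^{m+1},\qquad e_j=L+(h+1)^j,\qquad B=(h+1)L+\sum_je_j .
\]
Let $N$ be the group of Proposition~\ref{prop:real}, and set $c=2\prod_{j=1}^mc_j^{e_j}$ and $e=4e_0$. If $p\in\Pi$, part (1) of that proposition gives $cp^e\in\Spec_R(N)$.

Conversely, if $cp^e\in\Spec_R(N)$, part (2) gives $g$ and $Q$ with
\[
Q^B\prod_{j=0}^m|P_j(g)|^{e_j}=\prod_{j=0}^mc_j^{e_j}.
\]
Fix a prime $\ell$, and put $a_j=v_\ell(c_j)$ and $a_j'=v_\ell(P_j(g))$. The valuation of the right-hand side is less than $(h+1)L$. So $\ell\nmid Q$ and $\sum_ja_j'\le h$, and we get
\[
\Bigl(\sum_ja_j'\Bigr)L+\sum_ja_j'(h+1)^j=\Bigl(\sum_ja_j\Bigr)L+\sum_ja_j(h+1)^j .
\]
Both sides are expansions in base $h+1$, so $a_j'=a_j$ for all $j$. As $\ell$ was arbitrary, $g$ satisfies \eqref{eq:system}, and $p\in\Pi$.

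For the last statement, let $\Pi$ consist of the $i$-th primes for $i$ in a set that is recursively enumerable but not recursive.
\end{proof}

\section{Conclusion}

The hypothesis of a finite normaliser in \cite{dkt} is not needed to decide the $R_\infty$-property, nor to recognise and compute a finite Reidemeister spectrum. Algorithms~\ref{alg:1} and~\ref{alg:2} do this for crystallographic groups of every dimension, and for virtually polycyclic groups. We have not implemented them. In the larger class, Theorem~\ref{thm:undec} shows that the restriction to finite spectra cannot be dropped, even if the algorithm is allowed to depend on the group.

For crystallographic groups, Theorem~\ref{thm:member} gives a membership test for each of the spectra left open in \cite[Table 3]{dkt}, although not a closed formula. We do not know whether such a test exists for every crystallographic group. The remaining groups have dimension at least $5$, infinite spectrum, and a normaliser that is not virtually solvable.

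\end{document}
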